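\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eWB}{\mathsf{e}_{\mathrm{WB}}}
\newcommand{\ed}{\mathsf{e}_{22}}
\newcommand{\Dh}{\mathrm{D}_{h,\kappa}}
\newcommand{\DBF}{\Delta_{\mathrm{BF}}}
\newcommand{\tN}{\widetilde N}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the full Benjamin--Feir instability\\ of capillary-gravity Stokes waves in finite depth}
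\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsiao and Maspero determined the four eigenvalues near zero of the finite-depth gravity-capillary water waves equations linearized at a small Stokes wave. In the unstable regime two of them trace a figure 8. We give a short proof of their theorem, with sharper remainders. Eliminating the velocity potential gives a scalar equation for the speed of the modulation, which is regular at zero Floquet exponent. This equation reduces to a symmetric $3\times3$ matrix. The entries that matter follow from the dispersion relation and from two exact identities satisfied by the Stokes wave. No basis of the spectral subspace is expanded, no block-decoupling is performed, and the linearized operator is not expanded to second order in the amplitude.
\end{abstract}

\tableofcontents

\section{Introduction}

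The periodic traveling water waves found by Stokes \cite{St} can be destabilized by long-wave perturbations, as was discovered in the 1960s by Benjamin and Feir \cite{BF}, Whitham \cite{Wh}, Zakharov \cite{Za} and others. For gravity waves, unstable spectrum was shown to exist by Bridges and Mielke \cite{BrM} in finite depth and by Nguyen and Strauss \cite{NS} in infinite depth. Berti, Maspero and Ventura \cite{BMV1,BMV2,BMV3} then described all the eigenvalues near zero and proved that the unstable ones form a figure 8.

With surface tension, the unstable parameters were predicted by Djordjevic and Redekopp \cite{DR} and by Ablowitz and Segur \cite{AS}. The prediction was proved by Hur and Yang \cite{HY} and by Sun and Wahl\'en \cite{SW}. Hsiao and Maspero \cite{HM} obtained the complete splitting of the eigenvalues near zero, including the figure 8. The purpose of this paper is to give a simpler proof of their result.

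\paragraph{The Benjamin--Feir eigenvalues.}
Let $h>0$ be the depth and $\kappa\ge0$ the surface tension, and let gravity be $1$. The dispersion relation, and the quantities it determines at wave number one, are
\[
\omega(k):=\sqrt{(1+\kappa k^2)\,k\tanh(hk)},\qquad c_0:=\omega(1),\qquad c_g:=\omega'(1),\qquad \ed:=-4\omega''(1).
\]
Put $\Dh:=h-c_g^2$. As in \cite{HM}, we exclude the resonant sets
\[
\fR:=\{(\kappa,h):\ \omega(k)=kc_0\text{ for some integer }k\ge2\},\qquad \fD:=\{(\kappa,h):\ \Dh=0\}.
\]
We abbreviate
\[
T:=\tanh h,\qquad K:=1+\kappa,\qquad W:=KT^2-3\kappa,\qquad \beta:=\frac{c_0}{T},\qquad \nu:=\frac{\beta(1-T^2)}{2}.
\]
Note that $c_0^2=KT$. Also $W\neq0$ outside $\fR$, since $\omega(2)^2-4c_0^2=-2W\tanh(2h)$. The $2\pi$-periodic Stokes wave of amplitude $\e$ has speed $c_0+c_2\e^2+O(\e^4)$, where
\begin{equation}\label{c2}
c_2:=\frac1{16c_0T}\Big[\frac{(3+W)^2}{W}+\kappa(4-3T^2)-2\big(2+K(1-T^2)\big)^2\Big].
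\end{equation}
The Whitham--Benjamin function is
\begin{equation}\label{eWB}
\eWB:=2c_2-\frac{\beta\,(1+\nu c_g)^2}{\Dh}.
\end{equation}
Appendix \ref{app:coef} checks that $\ed$, $\Dh$ and $\eWB$ are the functions so named in \cite{HM}. The \emph{unstable region} is
\[
\mathcal U:=\{(\kappa,h)\notin\fR\cup\fD:\ \ed\,\eWB>0\}.
\]

Let $\cL_{\mu,\e}$ be the linearized operator at the Stokes wave with Floquet exponent $\mu$, defined in \eqref{Lmu}. For $j=0,2,4$, the symbol $\cO_j$ stands for a real-valued analytic function of $(\mu,\e)$ near $(0,0)$ which is even in each variable and is $O(|\mu|^j+|\e|^j)$.

\begin{theorem}[Unstable eigenvalues; {\cite[Theorem 1.1]{HM}}]\label{thm:main}
Let $(\kappa,h)\in\mathcal U$. There are $\e_1,\mu_0>0$ such that, for $0\le\e<\e_1$ and $0\le\mu<\mu_0$, the operator $\cL_{\mu,\e}$ has the two eigenvalues
\begin{equation}\label{lam1}
\lambda_1^\pm(\mu,\e)=\im\mu\,(c_0-s_1)\pm\frac\mu8\sqrt{\DBF},
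\end{equation}
where
\begin{equation}\label{Delta}
s_1=c_g+\cO_2,\qquad \DBF=8\,\ed\,\eWB\,\e^2-\ed^2\,\mu^2+\cO_4 .
\end{equation}
There is an analytic function $\underline\mu:[0,\e_1)\to[0,\mu_0)$, of the form
\[
\underline\mu(\e)=\e\,\sqrt{8\eWB/\ed}\,\big(1+O(\e^2)\big),
\]
such that $\DBF$ is positive for $0\le\mu<\underline\mu(\e)$, zero for $\mu=\underline\mu(\e)$, and negative for $\underline\mu(\e)<\mu<\mu_0$.
\end{theorem}

We add some comments on the statement and on the origin of the ideas.

\begin{enumerate}
\item {\sc The figure 8.} Suppose $c_0\ne c_g$ and $\e>0$. On $[0,\underline\mu(\e)]$ the common imaginary part of $\lambda_1^\pm$ is strictly monotone in $\mu$. The real parts are opposite and vanish only at the endpoints. Hence the two eigenvalues trace a simple loop through $0$, and negative $\mu$ gives the complex conjugate loop. The other two eigenvalues, and the parameters outside $\mathcal U$, are covered by Theorem \ref{thm:full}.

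\item {\sc Relation with \cite{HM}.} The proof in \cite{HM} follows \cite{BMV1,BMV2}. It expands the operator to second order in $\e$, expands Kato's basis of the spectral subspace in $(\mu,\e)$, computes a $4\times4$ matrix, and block-diagonalizes it in two stages. None of these steps occurs here. The expansions we need from the Stokes wave are its first harmonic, its mean level and the number $c_2$.

\item {\sc Relation with \cite{SW} and \cite{FS}.} The most economical earlier approach known to us is that of Sun and Wahl\'en, which Fan and Sun developed further for constant vorticity. They start from an exact basis of the generalized kernel of $\cL_{0,\e}$, scale the eigenvalues by $\im\mu$, use parity, and reach an index with the structure of \eqref{eWB}. Our proof shares with theirs the use of derivatives of the wave family, the scaling and the parity. Their argument also constructs a further generalized eigenvector, continues the basis in $\mu$ by Kato's theory, builds a dual basis, and block-triangularizes a $4\times4$ matrix. The scalar equation of Section \ref{sec:scalar} makes these steps unnecessary.

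\item {\sc Other antecedents.} Differentiating a wave with respect to its parameters is standard in modulation theory, see e.g.\ \cite{BNR}. A Lyapunov--Schmidt reduction of the eigenvalue problem is used in \cite{NS}. The division of an odd row and column by the small parameter, justified by translation and reflection symmetry, appears in the work of Wang and Wang on compressible two-layer waves \cite[Lemma 3.2]{WW}, together with the half-period symmetry. In deep water, the figure 8 is recovered in conformal variables in \cite{DMP}. Our computation of $c_2$ is Whitham's variational method \cite{Wh} applied to a functional of Babenko type \cite{Ba}.
\end{enumerate}

For further recent results on the spectrum near the origin, see \cite{HW} for deep-water gravity-capillary waves and \cite{CN,HHY} for constant vorticity.

\section{The four eigenvalues near the origin}\label{sec:setting}

Function spaces consist of $2\pi$-periodic functions. We write $\av f$ for the mean of $f$, and set $\Pi_0f:=\av f$, $(f,g):=\av{f\bar g}$ and $D:=-\im\pa_x$. On functions of $x$ a prime denotes $\pa_x$, and a dot denotes $\pa_\e$. We put $n:=2$ if $\kappa>0$ and $n:=1$ if $\kappa=0$.

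\paragraph{The water waves equations.}
Let $\eta$ be the surface elevation, $\psi$ the trace of the velocity potential, and $G(\eta)$ the Dirichlet--Neumann operator. In a frame moving with speed $c$ the equations are \cite{Za,CS}
\begin{equation}\label{WW}
\eta_t=c\eta_x+G(\eta)\psi,\qquad
\psi_t=c\psi_x-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x .
\end{equation}
They have the form $\eta_t=\nabla_\psi\mathcal H_c$, $\psi_t=-\nabla_\eta\mathcal H_c$, with
\[
\mathcal H_c:=\Big\langle\tfrac12\psi G(\eta)\psi+c\psi\eta_x+\tfrac12\eta^2+\kappa\sqrt{1+\eta_x^2}\Big\rangle .
\]

\paragraph{Stokes waves.}
We describe the waves in conformal variables. For a small real even function $y=\sum_{k\ge0}a_k\cos kx$, set
\[
d:=h+a_0,\qquad X(x):=x+\sum_{k\ge1}a_k\coth(dk)\sin kx,\qquad J:=X'^2+y'^2 .
\]
Thus $X'=1+Cy$, where $C$ is the Fourier multiplier with symbol $k\coth(dk)$ for $k\ne0$ and $0$ for $k=0$. Define an even $\eta$ and an odd $\psi$ by
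\begin{equation}\label{conf}
\eta\circ X=y,\qquad \psi\circ X=c\,(X-x).
\end{equation}
The next lemma is classical. We prove it in Appendix \ref{app:stokes}.

\begin{lemma}[Stokes waves]\label{lem:stokes}
Let $(\kappa,h)\notin\fR$ and fix a large $r$. There is an analytic curve $\e\mapsto(y_\e,c_\e)\in H^r_{\rm even}\times\R$ such that \eqref{conf} defines a stationary solution $(\eta_\e,\psi_\e)$ of \eqref{WW} with $c=c_\e$ and $2\av{\eta_\e\cos x}=\e$. It satisfies $y_{-\e}(x)=y_\e(x+\pi)$, $c_{-\e}=c_\e$ and
\begin{equation}\label{stokes}
y_\e=\e\cos x+O(\e^2),\qquad \av{\eta_\e}=-\tfrac12\beta\nu\,\e^2+O(\e^4),\qquad c_\e=c_0+c_2\e^2+O(\e^4).
\end{equation}
\end{lemma}

The bifurcating branch is locally unique, so these are the waves studied in \cite{HM}. From now on $y,c,d,X,J,C$ refer to this branch.

\paragraph{Linearization.}
We recall how the linearized operator is defined. Let $(V,B)$ be the velocity of the Stokes wave at the surface. By \eqref{velocity},
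\[
V\circ X=c-bX',\qquad B\circ X=-by',\qquad b:=c/J .
\]
Since $J=1+2T^{-1}\e\cos x+O(\e^2)$, we have
\begin{equation}\label{b}
b=c_0-2\beta\e\cos x+O(\e^2).
\end{equation}
Linearize \eqref{WW} by the shape derivative formula $\mathrm d_\eta G(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-(V\hat\eta)_x$, see \cite{La}. In Alinhac's good unknown $(\hat\eta,\hat\psi-B\hat\eta)$ the linearized operator is
\[
\begin{pmatrix}\pa_x\circ(c-V)&G(\eta)\\ -1+(c-V)B_x+\kappa\,\pa_x\circ(1+\eta_x^2)^{-3/2}\pa_x&(c-V)\pa_x\end{pmatrix}.
\]
Conformal invariance gives $X'\,(G(\eta)f)\circ X=D\tanh(dD)(f\circ X)$. In the unknowns
\begin{equation}\label{uv}
u:=X'\,(\hat\eta\circ X),\qquad v:=(\hat\psi-B\hat\eta)\circ X,
\end{equation}
the operator therefore becomes the case $\mu=0$ of
\begin{equation}\label{Lmu}
\cL_{\mu,\e}:=\begin{pmatrix}\im D_\mu b&D_\mu\tanh(dD_\mu)\\-A_\mu&\im bD_\mu\end{pmatrix},\qquad
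A_\mu:=\frac{1+b\,(by')'}{X'}+\frac\kappa{X'}D_\mu\frac{X'^2}{J^{3/2}}D_\mu\frac1{X'} .
\end{equation}
Here $D_\mu:=D+\mu$, and functions act by multiplication. For general $\mu$, this is the action on functions $e^{\im\mu x}(u,v)$ with $u,v$ periodic. It is the Floquet operator of \cite{HM}, where $X-x$ and $d-h$ are called $\mathfrak p$ and $\mathtt f_\e$. We let it act in $L^2\times L^2$ with its natural domain $H^n\times H^1$. The functions appearing in \eqref{Lmu} as coefficients are real, even in $x$ and analytic in $\e$.

\paragraph{The unperturbed spectrum.}
Let $(\kappa,h)\notin\fR$. On the $k$-th Fourier mode, the inverse of $\cL_{0,0}-\lambda$ is
\[
\frac1{\omega(k)^2+(\im c_0k-\lambda)^2}\begin{pmatrix}\im c_0k-\lambda&-k\tanh(hk)\\1+\kappa k^2&\im c_0k-\lambda\end{pmatrix}.
\]
For bounded $\lambda$ and large $|k|$ the denominator has size $|k|^{n+1}$. At $\lambda=0$ it has a double zero if $k=0$, a simple zero if $k=\pm1$, and no zero otherwise. So $0$ is an isolated eigenvalue of algebraic multiplicity four. On a small circle around it, the resolvent is bounded from $L^2\times L^2$ to $H^n\times H^1$.

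By a Neumann series, the Riesz projector of $\cL_{\mu,\e}$ for this circle is defined and continuous for small $(\mu,\e)$. Its range $\mathcal V_{\mu,\e}$ thus has dimension four, and the characteristic polynomial of $\cL_{\mu,\e}|_{\mathcal V_{\mu,\e}}$ is continuous in $(\mu,\e)$. Its roots are the spectrum inside the circle.

\begin{theorem}[Complete spectrum near zero; {\cite[Theorem 2.3]{HM}}]\label{thm:full}
Let $(\kappa,h)\notin\fR\cup\fD$. There are $\e_0,\mu_0>0$ such that the following holds for $|\e|<\e_0$ and $0\le\mu<\mu_0$.

{\rm(i)} Counted with algebraic multiplicity, the eigenvalues of $\cL_{\mu,\e}|_{\mathcal V_{\mu,\e}}$ are a pair $\lambda_1^\pm$ of the form \eqref{lam1}--\eqref{Delta} and a purely imaginary pair
\[
\lambda_0^\pm=\im c_0\mu\mp\im\,\omega(\mu)+\im\mu\e^2\cO_0 .
\]
In particular, all four are purely imaginary if $\ed\,\eWB<0$.

{\rm(ii)} For $\mu>0$, the matrix of $\cL_{\mu,\e}|_{\mathcal V_{\mu,\e}}$ in a suitable basis is $\diag(U,S)$, with
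\[
U=\im\mu(c_0-s_1)\,\mathrm{Id}+\mu\begin{pmatrix}0&p\\q&0\end{pmatrix},\qquad
S=\im\mu(c_0+\e^2\cO_0)\,\mathrm{Id}+\begin{pmatrix}0&\tanh(h\mu)\\-\mu(1+\kappa\mu^2+\e^2\cO_0)&0\end{pmatrix},
\]
and
\begin{equation}\label{pq}
p=-\tfrac18\ed+\cO_2,\qquad q=-\eWB\,\e^2+\tfrac18\ed\,\mu^2+\cO_4,\qquad pq=\tfrac1{64}\DBF .
\end{equation}
\end{theorem}

\begin{remark}
For $\ed\neq0$ these remainders imply those of \cite{HM}. Some remainders there carry $\ed$ as a factor. On the curve $\ed=0$ they must be read additively, as above, because $\DBF(\mu,0)$ never vanishes identically (Section \ref{sec:proof}). Also, the factor $1+\kappa\mu^2$ in the formula for $\lambda_0^\pm$ in \cite{HM} belongs under the square root, as the matrix $S$ shows.

Our constructions are analytic in $(\kappa,h)\notin\fR\cup\fD$ for $\kappa>0$, and in $h$ for $\kappa=0$. The constants are therefore locally uniform in each case.
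\end{remark}

\paragraph{Scheme of the proof.}
We look for eigenvalues $\lambda=\im\mu(c_0-s)$, so that $s$ is, up to $O(\e^2)$, the speed of the modulation in the frame at rest. In Section \ref{sec:scalar} we eliminate $v$. This requires inverting $D_\mu\tanh(dD_\mu)$, which has size $\mu^2$ on constants. The singularity cancels exactly, because the inverse stands between two factors $D_\mu$. In Section \ref{sec:matrix} we reduce the resulting scalar equation to a $3\times3$ matrix. By parity, it is enough to know this matrix for $\e=0$ and for $\mu=0$. In Section \ref{sec:proof} we find the four zeros of its determinant.

\section{Reduction to a Scalar Equation}\label{sec:scalar}

From now on $(\kappa,h)\notin\fR\cup\fD$. The variable $s$ lies in a fixed complex disc containing $c_g$ and $\pm\sqrt h$ in its interior, and $(\mu,\e)$ is small. Consider the Fourier multipliers
\[
P_\mu:=\mu D_\mu^{-1},\qquad \Lambda_\mu:=D_\mu\coth(dD_\mu).
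\]
On constants their symbols are $1$ and $\mu\coth(d\mu)$. Hence all their symbols are holomorphic in $(\mu,d)$ near $(0,h)$, with uniform bounds $O(1)$ and $O(1+|k|)$ respectively. So $P_\mu$ and $\Lambda_\mu$ are analytic families of operators of orders $0$ and $1$, with
\begin{equation}\label{P0}
P_0=\Pi_0,\qquad \Lambda_0=C+d^{-1}\Pi_0 .
\end{equation}
We obtain an analytic family of bounded operators $H^n\to L^2$,
\begin{equation}\label{M}
M(s,\mu,\e):=A_\mu-(b-\sigma P_\mu)\,\Lambda_\mu\,(b-\sigma P_\mu),\qquad \sigma:=c_0-s .
\end{equation}

\begin{lemma}[Elimination of the potential]\label{lem:M}
For small $\mu\neq0$, the map $(u,v)\mapsto u$ is an isomorphism from $\ker(\cL_{\mu,\e}-\im\mu\sigma)$ onto $\ker M(s,\mu,\e)$.
\end{lemma}

\begin{proof}
Since $\mu=D_\mu P_\mu=P_\mu D_\mu$, the eigenvalue equations read
\[
\im D_\mu(b-\sigma P_\mu)u+D_\mu\tanh(dD_\mu)v=0,\qquad A_\mu u=\im(b-\sigma P_\mu)D_\mu v .
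\]
The first is equivalent to $\im D_\mu v=\Lambda_\mu(b-\sigma P_\mu)u$, which determines $v\in H^1$ from $u\in H^n$. The second then becomes $Mu=0$.
\end{proof}

At $\mu=0$, formula \eqref{P0} gives
\begin{equation}\label{M0}
M(s,0,\e)u=(A_0-bCb)u-d^{-1}\av{(b-\sigma)u}\,(b-\sigma).
\end{equation}
We shall test $M$ on the three functions
\[
f_0:=1,\qquad f_1:=X'\,(\dot\eta_\e\circ X)=X'\dot y-y'\dot X,\qquad f_2:=-\im y'/\e .
\]
They are analytic in $\e$, and equal $1$, $\cos x$, $\im\sin x$ at $\e=0$. The last two correspond to a change of amplitude and to a translation of the wave.

\begin{lemma}[Two exact identities]\label{lem:exact}
We have $M(s,0,\e)f_2=0$ and $(A_0-bCb)f_1=\dot c\,(c-b)$.
\end{lemma}

\begin{proof}
Differentiate the stationary equations with respect to $x$ and to $\e$, and pass to the unknowns \eqref{uv}. Since $\psi_x-B\eta_x=V$, we get, for some periodic $v_1$,
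\[
\cL_{0,\e}\begin{pmatrix}y'\\c-bX'\end{pmatrix}=0,\qquad
\cL_{0,\e}\begin{pmatrix}f_1\\v_1\end{pmatrix}=-\dot c\begin{pmatrix}y'\\c-bX'\end{pmatrix}.
\]
If $g'+D\tanh(dD)v=0$, then $v'=Cg$. The first rows therefore give
\[
(c-bX')'=C(by'),\qquad v_1'=C(bf_1+\dot cy).
\]
Inserting these in the second rows and using $X'=1+Cy$, we find
\[
(A_0-bCb)y'=0,\qquad (A_0-bCb)f_1=\dot c\,(c-bX'+bCy)=\dot c\,(c-b).
\]
Finally, $(b-\sigma)y'$ is odd, so the last term of \eqref{M0} vanishes for $u=f_2$.
\end{proof}

\section{The Reduced Matrix}\label{sec:matrix}

At $\e=0$, the operator $M$ is the Fourier multiplier with symbol
\begin{equation}\label{mk}
m_k(s,\mu)=\frac{\omega(k+\mu)^2-(c_0k+s\mu)^2}{(k+\mu)\tanh(h(k+\mu))}.
\end{equation}
Let $Q$ be the projector on the modes $|k|\ge2$. For these modes, $m_k(s,0)$ is independent of $s$, is nonzero because $(\kappa,h)\notin\fR$, and has size $|k|^n$. Hence $QMQ:QH^n\to QL^2$ has an analytic inverse for small $(\mu,\e)$. Define the Schur complement
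\begin{equation}\label{N}
N_{jk}(s,\mu,\e):=(Mf_k,f_j)-\big(M(QMQ)^{-1}QMf_k,f_j\big),\qquad j,k\in\{0,1,2\},
\end{equation}
and its rescaling
\[
\tN:=\diag(1,1,\mu^{-1})\,N\,\diag(1,1,\mu^{-1}).
\]

\begin{lemma}[Structure of $\tN$]\label{lem:N}
The matrix $\tN$ extends analytically to $\mu=0$ and is real symmetric for real $(s,\mu,\e)$. It is even in $\mu$. The entries $\tN_{01}=\tN_{10}$ and $\tN_{02}=\tN_{20}$ are odd in $\e$, and the others are even in $\e$. For $\mu\ne0$,
\begin{equation}\label{ker}
\dim\ker\big(\cL_{\mu,\e}-\im\mu(c_0-s)\big)=\dim\ker\tN(s,\mu,\e).
\end{equation}
\end{lemma}

\begin{proof}
For small $\e$, the functions $f_j$ span a complement of the range of $Q$. Write $u=\sum z_kf_k+u^\perp$ with $u^\perp\in QH^n$. Then $Mu=0$ if and only if $QMu=0$ and $(Mu,f_j)=0$ for all $j$. The first condition gives $u^\perp=-(QMQ)^{-1}QM\sum z_kf_k$, and the others become $Nz=0$. With Lemma \ref{lem:M}, this proves \eqref{ker}.

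For real parameters, $M$ is a symmetric operator. It is built from multipliers with real symbols and from real even functions, so it preserves the functions with real Fourier coefficients. The $f_j$ are such functions. Hence $N$ is real symmetric.

The reflection $x\mapsto-x$ conjugates $M(s,\mu,\e)$ to $M(s,-\mu,\e)$ and maps $(f_0,f_1,f_2)$ to $(f_0,f_1,-f_2)$. The shift $x\mapsto x+\pi$ conjugates $M(s,\mu,\e)$ to $M(s,\mu,-\e)$ and maps $(f_0,f_1,f_2)(\e)$ to $(f_0,-f_1,-f_2)(-\e)$. Both commute with $Q$. The shift gives the stated parities in $\e$. The reflection shows that $N_{02}$ and $N_{12}$ are odd in $\mu$, while $N_{01}$ and the diagonal entries are even.

By Lemma \ref{lem:exact}, $N_{22}$ vanishes at $\mu=0$. Being even, it is divisible by $\mu^2$. So $\tN$ is analytic and even in $\mu$.
\end{proof}

\begin{lemma}[Expansion of $\tN$]\label{lem:exp}
We have
\begin{equation}\label{N00}
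\tN(s,0,0)=\begin{pmatrix}1-s^2/h&0&0\\0&0&\beta(c_g-s)\\0&\beta(c_g-s)&*\end{pmatrix},
\end{equation}
where $*$ is an analytic function of $s$. With $\ell:=\beta(1+\nu c_g)$,
\begin{equation}\label{Ncg}
\tN(c_g,\mu,\e)=\begin{pmatrix}
\Dh/h+\cO_2&\e\,(c_g\ell/h+\cO_2)&\e\,\cO_0\\[2pt]
\e\,(c_g\ell/h+\cO_2)&\ (2\beta c_2-\ell^2/h)\e^2-\frac18\beta\ed\mu^2+\cO_4\ &\cO_2\\[2pt]
\e\,\cO_0&\cO_2&-\frac18\beta\ed+\cO_2
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
By the parities in Lemma \ref{lem:N}, it suffices to compute $\tN$ at $\e=0$, and the leading terms of $N_{01}$ and $N_{11}$ at $\mu=0$.

\emph{The case $\e=0$.} Here $QMf_k=0$, so
\begin{equation}\label{flat}
N_{00}=m_0,\qquad N_{01}=N_{02}=0,\qquad N_{11}=N_{22}=\tfrac14(m_1+m_{-1}),\qquad N_{12}=\tfrac14(m_1-m_{-1}).
\end{equation}
By \eqref{mk}, $m_0(s,0)=1-s^2/h$. Factoring the difference of squares gives
\[
m_{\pm1}=\big(2\beta+O(\mu)\big)\big(\omega(1\pm\mu)-c_0\mp s\mu\big)
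=\big(2\beta+O(\mu)\big)\big(\pm(c_g-s)\mu-\tfrac18\ed\mu^2+O(\mu^3)\big).
\]
This proves \eqref{N00}, and \eqref{Ncg} at $\e=0$.

\emph{The case $\mu=0$, $s=c_g$.} By \eqref{b} and \eqref{stokes},
\[
g:=b-\sigma=c_g-2\beta\e\cos x+O(\e^2),\qquad \av{f_1}=\pa_\e\av{\eta_\e}=-\beta\nu\e+O(\e^3).
\]
Hence $\av{gf_1}=-\ell\e+O(\e^2)$. By \eqref{M0} and Lemma \ref{lem:exact},
\[
Mf_1=\dot c\,(c-b)-d^{-1}\av{gf_1}\,g,\qquad\text{where}\quad \dot c\,(c-b)=4\beta c_2\e^2\cos x+O(\e^3).
\]
In particular $QMf_1=O(\e^2)$. Since $M$ is symmetric, the last term of \eqref{N} is $O(\e^4)$ in $N_{11}$ and $O(\e^2)$ in $N_{01}$. Pairing $Mf_1$ with $f_1$ and with $f_0$, we obtain
\[
N_{11}=(2\beta c_2-\ell^2/h)\,\e^2+O(\e^3),\qquad N_{01}=c_g\ell\,\e/h+O(\e^2).\qedhere
\]
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

Let $F:=\det\tN$. This function is analytic, real for real arguments, and even in $\mu$ and in $\e$. By \eqref{N00},
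\begin{equation}\label{F0}
F(s,0,0)=-\beta^2\,(1-s^2/h)\,(s-c_g)^2 .
\end{equation}
At $s=c_g$, formula \eqref{Ncg} gives $F=\tN_{00}\tN_{22}\big(\tN_{11}-\tN_{01}^2/\tN_{00}\big)+\cO_4$. Since $\frac1h+\frac{c_g^2}{h\Dh}=\frac1{\Dh}$, we have at $s=c_g$
\begin{equation}\label{schur}
\tN_{11}-\frac{\tN_{01}^2}{\tN_{00}}
=\Big(2\beta c_2-\frac{\ell^2}{\Dh}\Big)\e^2-\frac{\beta\ed}8\mu^2+\cO_4
=\beta\Big(\eWB\,\e^2-\frac{\ed}8\mu^2\Big)+\cO_4 .
\end{equation}
Therefore
\begin{equation}\label{Fcg}
F(c_g,\mu,\e)=-\frac{\beta^2\Dh}{64\,h}\,\big(8\,\ed\,\eWB\,\e^2-\ed^2\,\mu^2\big)+\cO_4 .
\end{equation}

We use the Weierstrass preparation theorem \cite[Section 6.1]{Ho}. It says that a holomorphic germ $F(s,z)$, for which $F(\cdot,0)$ has a zero of order two at $s_0$, factors uniquely as a nonvanishing germ times a monic quadratic polynomial in $s$. The coefficients of this polynomial are holomorphic in $z$, and it equals $(s-s_0)^2$ at $z=0$.

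\begin{proof}[Proof of Theorem \ref{thm:full}]
(i) Since $\Dh\ne0$, the function \eqref{F0} has simple zeros at $\pm\sqrt h$ and a double zero at $c_g$.

By the implicit function theorem, the simple zeros continue to real analytic zeros $s_\pm(\mu,\e)$ of $F$, even in each variable. At $\e=0$ they are the zeros of $m_0$, by \eqref{flat}. Thus $s_\pm=\pm\omega(\mu)/\mu+\e^2\cO_0$ for $\mu>0$. We set $\lambda_0^\pm:=\im\mu(c_0-s_\pm)$.

Near the double zero, the preparation theorem gives
\begin{equation}\label{prep}
F=E(s,\mu,\e)\,\Big((s-s_1)^2+\tfrac1{64}\DBF\Big),\qquad E(c_g,0,0)=-\beta^2\Dh/h .
\end{equation}
This defines analytic functions $s_1$ and $\DBF$ of $(\mu,\e)$, equal to $c_g$ and $0$ at the origin. By uniqueness, $E$, $s_1$ and $\DBF$ are real for real arguments and even in $\mu$ and in $\e$. So $s_1=c_g+\cO_2$ and $(c_g-s_1)^2=\cO_4$. Setting $s=c_g$ in \eqref{prep} and comparing with \eqref{Fcg} proves \eqref{Delta}. By \eqref{ker}, the zeros $s_1\pm\frac\im8\sqrt{\DBF}$ give the eigenvalues \eqref{lam1} for $\mu>0$.

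If $\mu>0$ and $\DBF\ne0$, we have found four distinct eigenvalues of size $O(\mu)$. They are therefore all the eigenvalues on $\mathcal V_{\mu,\e}$. By continuity of the characteristic polynomial, the conclusion extends with multiplicities to the remaining $(\mu,\e)$, provided $\DBF\not\equiv0$.

This is clear if $\ed\neq0$. In general, \eqref{flat} gives $F(s,\mu,0)=m_0m_1m_{-1}/(4\mu^2)$, whose zeros near $c_g$ are $\pm(\omega(1\pm\mu)-c_0)/\mu$. If $\DBF(\mu,0)\equiv0$ they coincide, and by analyticity $\omega(1+\mu)+\omega(1-\mu)=2c_0$ for $0<\mu<1$. Letting $\mu\to1$ gives $\omega(2)=2c_0$, which is excluded.

Finally, if $\ed\,\eWB<0$, the quadratic part of $\DBF$ is negative definite, so $\DBF\le0$ near the origin.

(ii) The matrix
\[
S:=\im\mu\Big(c_0-\frac{s_++s_-}2\Big)\mathrm{Id}+\begin{pmatrix}0&\tanh(h\mu)\\-\frac{\mu^2(s_+-s_-)^2}{4\tanh(h\mu)}&0\end{pmatrix}
\]
has the stated form and the simple eigenvalues $\lambda_0^\pm$. If $\ed\ne0$, take $p:=-\ed/8$ and $q:=-\DBF/(8\ed)$. Then \eqref{pq} holds and $U$ has the eigenvalues $\lambda_1^\pm$.

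It remains to compare Jordan forms when $\lambda_1^+=\lambda_1^-$. The matrix $U$ then has a one-dimensional eigenspace, because $p\ne0$. So does $\cL_{\mu,\e}$, by \eqref{ker}, because the minor $\tN_{00}\tN_{22}-\tN_{02}^2$ is nonzero near $(c_g,0,0)$. The choice of $p$ and $q$ for $\ed=0$, which Theorem \ref{thm:main} does not require, is made in Appendix \ref{app:deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the sign of $\DBF$ remains to be found. By parity, $\DBF$ is an analytic function of $(\mu^2,\e^2)$. Its derivative with respect to $\mu^2$ at the origin is $-\ed^2<0$, so near the origin it is strictly decreasing in $\mu^2$. By the implicit function theorem it vanishes exactly on an analytic curve
\[
\mu^2=\frac{8\eWB}{\ed}\,\e^2\,\big(1+O(\e^2)\big).
\]
Since $\eWB/\ed>0$ in $\mathcal U$, taking the square root defines the analytic function $\underline\mu(\e)$. We choose $\e_1\le\e_0$ so small that $\underline\mu<\mu_0$ on $[0,\e_1)$.
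\end{proof}

\appendix

\section{Construction and expansion of the Stokes waves}\label{app:stokes}

We prove Lemma \ref{lem:stokes}.

\paragraph{Existence.}
For any small even $y\in H^r$, the function
\[
z(\zeta):=\zeta+\im a_0+\sum_{k\ge1}a_k\frac{\sin k(\zeta+\im d)}{\sinh(kd)}
\]
has derivative close to $1$ on the strip $-d\le\operatorname{Im}\zeta\le0$. It equals $X+\im y$ on the real axis and has imaginary part $-h$ on the lower edge. So it maps the strip conformally onto the fluid domain below the graph of $\eta$.

As a function of $z$, the potential $\Phi:=c\operatorname{Re}(z-\zeta)$ is periodic and harmonic. It satisfies the Neumann condition at the bottom, and its trace is the function $\psi$ of \eqref{conf}. The stream function in the moving frame is $-c\operatorname{Im}\zeta$, which is constant on the surface. Hence, for every such $y$,
\begin{equation}\label{velocity}
G(\eta)\psi=-c\eta_x,\qquad (V-\im B)\circ X=c-\frac c{X'+\im y'} .
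\end{equation}
The first stationary equation thus holds. Since $(\psi_x-c)\circ X=-c/X'$, the second becomes
\[
\mathcal F(y,c):=\frac{c^2}2\Big(\frac1J-1\Big)+y-\kappa\,\frac{X'y''-y'X''}{J^{3/2}}=0 .
\]
The map $\mathcal F:H^r_{\rm even}\times\R\to H^{r-n}_{\rm even}$ is analytic near $(0,c_0)$, and $\mathcal F(0,c)=0$. Its differential $\mathrm d_y\mathcal F(0,c)$ is the identity on constants and multiplies $\cos kx$ by $1+\kappa k^2-c^2k\coth(hk)$ for $k\ge1$. At $c=c_0$ this symbol has size $|k|^n$ for large $k$. It vanishes only for $k=1$, and there its $c$-derivative is nonzero.

So the differential is Fredholm of index zero, its kernel is spanned by $\cos x$, and the transversality condition holds. By the analytic Crandall--Rabinowitz theorem \cite{CR}, \cite[Chapter 8]{BT}, the nontrivial zeros of $\mathcal F$ near $(0,c_0)$ form a single analytic curve, along which $y$ is tangent to $\cos x$. We may parametrize it by
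\[
\e:=2\av{\eta\cos x}=2\av{yX'\cos X}=a_1+O(\|y\|_{H^r}^2).
\]
The shift $x\mapsto x+\pi$ preserves the equation and changes the sign of $\e$. Uniqueness gives $y_{-\e}=y_\e(\cdot+\pi)$ and $c_{-\e}=c_\e$. In particular $\av{\eta_\e}$ is even in $\e$.

\paragraph{Expansion.}
By \eqref{velocity} and a change of variable, the restriction of $\mathcal H_c$ to the family \eqref{conf} is
\[
\mathcal E(y)=-\tfrac12c^2\av{yCy}+\tfrac12\av{y^2(1+Cy)}+\kappa\av{\sqrt J},
\]
where $C$ depends on $y$ through $d=h+a_0$. The Stokes wave is a critical point of $\mathcal H_c$, hence of $\mathcal E$.

Give weight $1$ to $a_1$, and weight $2$ to $y-a_1\cos x$ and to $c^2-c_0^2$, in accordance with their orders in $\e$. We use $\coth d=T^{-1}-(1-T^2)T^{-2}a_0+\cdots$, the identity $2\coth(2h)=(1+T^2)/T$, and
\[
\sqrt J=1+Cy+\tfrac12y'^2\big(1-Cy+(Cy)^2\big)-\tfrac18y'^4+\cdots .
\]
Omitting terms of weight at least $5$ and terms involving only the $a_k$ with $k\ge3$, we get
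\begin{align*}
\av{yCy}&=\frac{a_1^2}{2T}-\frac{1-T^2}{2T^2}a_0a_1^2+\frac{1+T^2}{2T}a_2^2,\\
\av{y^2(1+Cy)}&=a_0^2+\frac{a_1^2+a_2^2}2+\frac{a_0a_1^2}T+\frac{3+T^2}{4T}a_1^2a_2,\\
\av{\sqrt J}&=1+\frac{a_1^2}4+a_2^2-\frac{3-T^2}{8T}a_1^2a_2+\frac{4-3T^2}{64T^2}a_1^4 .
\end{align*}
Put $\Theta:=2+K(1-T^2)$. To the same accuracy,
\[
\mathcal E=\kappa-\frac{c^2-c_0^2}{4T}a_1^2+\frac{a_0^2}2+\frac{\Theta}{4T}a_0a_1^2-\frac W4a_2^2+\frac{3+W}{8T}a_1^2a_2+\frac{\kappa(4-3T^2)}{64T^2}a_1^4 .
\]
The derivatives of $\mathcal E$ with respect to $a_0$, $a_2$ and $a_1$ vanish. Up to errors $O(\e^3)$, this gives in turn
\[
a_0=-\frac\Theta{4T}\e^2,\qquad a_2=\frac{3+W}{4TW}\e^2,\qquad
\frac{c^2-c_0^2}{4T}=\frac\Theta{4T}a_0+\frac{3+W}{8T}a_2+\frac{\kappa(4-3T^2)}{32T^2}\e^2 .
\]
Substituting the first two relations in the third yields \eqref{c2}. Finally,
\[
\av{\eta_\e}=\av{yX'}=a_0+\av{yCy}=\frac{2-\Theta}{4T}\e^2+O(\e^3)=-\tfrac12\beta\nu\e^2+O(\e^3).
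\]
Evenness in $\e$ improves the errors to those in \eqref{stokes}. \qed

\section{The coefficients in explicit form}\label{app:coef}

We check that our coefficients agree with \cite[(1.1), (1.2), (1.6)]{HM}, where $\mathtt c_{\mathtt h}^2=T$. Put $R:=1-T^2$ and $\Omega:=\omega^2$. At $k=1$,
\[
\Omega=KT,\qquad \Omega'=(3K-2)T+KhR,\qquad \Omega''=6\kappa T+2(3K-2)hR-2Kh^2TR .
\]
Therefore
\[
c_g=\frac{\Omega'}{2c_0}=c_0\Big(\frac{T+hR}{2T}+\frac\kappa K\Big).
\]
This is $\frac12\mathsf e_{12}$ in \cite{HM}. So $\Dh$ is the same function as there, and $c_0-c_g=\frac12\breve{\mathtt c}_{\mathtt h,\kappa}$. Next,
\[
\ed=\frac{\Omega'^2-2\Omega\Omega''}{c_0^3}
=\frac{\big(h^2R(1+3T^2)-6hTR-3T^2\big)K^2+4hTRK+4T^2}{(KT)^{3/2}},
\]
which is \cite[(1.6)]{HM}. Substituting $c_g^2=h-\Dh$ in \eqref{eWB} gives
\[
\eWB=2c_2+\beta\nu^2-\frac{\beta\,(1+2\nu c_g+h\nu^2)}{\Dh}.
\]
Using $\beta c_0=K$, $\beta\nu^2=K^2R^2/(4c_0T)$ and $W=(T^2-3)K+3$, we find
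\begin{align*}
8c_0T\,(2c_2+\beta\nu^2)&=9/W+(6T^2-7)K+3T^2-3,\\
4T\,(1+2\nu c_g+h\nu^2)&=(3hR^2+6TR)K+4T^3 .
\end{align*}
Hence
\[
\eWB=\frac{(21-25T^2+6T^4)K^2+(3T^4+6T^2-12)K+9T^2}{8\,T^{3/2}K^{1/2}\,W}
-\frac{K^{1/2}\big((3hR^2+6TR)K+4T^3\big)}{4\,T^{3/2}\,\Dh},
\]
which is \cite[(1.1)]{HM}.

\section{The block $U$ when $\ed=0$}\label{app:deg}

To finish the proof of Theorem \ref{thm:full}(ii), we need $p,q$ that satisfy \eqref{pq} and give the correct Jordan form where $\DBF=0$. The following construction works for every value of $\ed$.

Near $(c_g,0,0)$ let $Z:=(\tN_{jk}-\tN_{j0}\tN_{0k}/\tN_{00})_{j,k=1,2}$. This matrix is real symmetric and even in $\mu$ and in $\e$. It satisfies $\det Z=F/\tN_{00}$ and $\dim\ker Z=\dim\ker\tN$. Put $t:=s-s_1$ and $w:=t^2+\DBF/64$. By the Weierstrass division theorem \cite[Section 6.1]{Ho}, there is a unique analytic decomposition
\[
Z=Z_0+tZ_1+wZ_2
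\]
with $Z_0$ and $Z_1$ independent of $s$. The $Z_j$ inherit the symmetries of $Z$.

By \eqref{N00}, the $(1,1)$ entries of $Z_1$ and $Z_2$ vanish at $\mu=\e=0$, and $(Z_1)_{12}=-\beta+\cO_2$. Set $s=c_g$, where $t$ and $w$ are $\cO_2$. Then \eqref{Ncg} and \eqref{schur} give
\[
Z_0=\beta\begin{pmatrix}\eWB\e^2-\frac18\ed\mu^2+\cO_4&\cO_2\\\cO_2&-\frac18\ed+\cO_2\end{pmatrix}.
\]
By the implicit function theorem, the quadratic form $Z_1$ vanishes on two vectors of the form $(1,\cO_2)$ and $(\cO_0,1)$. In this basis the form $Z_0+tZ_1$ has the matrix
\[
(-\beta+\cO_2)\begin{pmatrix}q&t+t_0\\t+t_0&-p\end{pmatrix},
\]
where $p$ and $q$ have the expansions in \eqref{pq} and $t_0$ is independent of $t$. Its determinant is divisible by $w$, because $\det Z$ is. Hence $(t+t_0)^2+pq=w$, that is, $t_0=0$ and $pq=\DBF/64$.

Where $\DBF=0$ we have $Z(s_1,\mu,\e)=Z_0$. By \eqref{ker}, the double eigenvalue of $\cL_{\mu,\e}$ has two independent eigenvectors exactly when $p=q=0$. The same is true of $U$. \qed

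\begin{thebibliography}{99}\small

\bibitem{AS} M.~J. Ablowitz and H. Segur, On the evolution of packets of water waves, \emph{J. Fluid Mech.} 92 (1979), 691--715.

\bibitem{Ba} K.~I. Babenko, Some remarks on the theory of surface waves of finite amplitude, \emph{Soviet Math. Dokl.} 35 (1987), 599--603.

\bibitem{BF} T.~B. Benjamin and J.~E. Feir, The disintegration of wave trains on deep water. Part 1, \emph{J. Fluid Mech.} 27 (1967), 417--430.

\bibitem{BNR} S. Benzoni-Gavage, P. Noble and L.~M. Rodrigues, Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids, arXiv:1303.6467.

\bibitem{BMV1} M. Berti, A. Maspero and P. Ventura, Full description of Benjamin--Feir instability of Stokes waves in deep water, \emph{Invent. Math.} 230 (2022), 651--711.

\bibitem{BMV2} M. Berti, A. Maspero and P. Ventura, Benjamin--Feir instability of Stokes waves in finite depth, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2204.00809.

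\bibitem{BMV3} M. Berti, A. Maspero and P. Ventura, Stokes waves at the critical depth are modulationally unstable, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2306.13513.

\bibitem{BrM} T.~J. Bridges and A. Mielke, A proof of the Benjamin--Feir instability, \emph{Arch. Ration. Mech. Anal.} 133 (1995), 145--198.

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CN} B. Chen and H.~Q. Nguyen, The Benjamin--Feir stability diagram for Stokes waves with constant vorticity in finite depth, arXiv:2611.18203.

\bibitem{CS} W. Craig and C. Sulem, Numerical simulation of gravity waves, \emph{J. Comput. Phys.} 108 (1993), 73--83.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{DR} V.~D. Djordjevic and L.~G. Redekopp, On two-dimensional packets of capillary-gravity waves, \emph{J. Fluid Mech.} 79 (1977), 703--714.

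\bibitem{DMP} S. Dyachenko, R. Marangell and D.~E. Pelinovsky, Recurrent bifurcations of stability spectra for steep Stokes waves in a deep fluid, arXiv:2604.12269.

\bibitem{FS} L. Fan and C. Sun, Modulational stability of finite-depth Stokes waves with constant vorticity, arXiv:2611.05237.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{HHY} T.-Y. Hsiao, V.~M. Hur and Z. Yang, Unstable Stokes waves in constant vorticity flows of finite depth, arXiv:2611.04509.

\bibitem{HM} T.-Y. Hsiao and A. Maspero, Full Benjamin--Feir instability of capillary-gravity Stokes waves in finite depth, arXiv:2510.23456. Numbering and formulas refer to the arXiv text.

\bibitem{HW} T.-Y. Hsiao and X. Wang, Spectral structure of the Benjamin--Feir instability in deep-water gravity-capillary Stokes waves, arXiv:2604.16724.

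\bibitem{HY} V.~M. Hur and Z. Yang, Stable and unstable capillary-gravity waves, arXiv:2311.01368.

\bibitem{La} D. Lannes, \emph{The Water Waves Problem}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{NS} H.~Q. Nguyen and W.~A. Strauss, Proof of modulational instability of Stokes waves in deep water, \emph{Comm. Pure Appl. Math.} 76 (2023), 1035--1084.

\bibitem{St} G.~G. Stokes, On the theory of oscillatory waves, \emph{Trans. Cambridge Philos. Soc.} 8 (1847), 441--455.

\bibitem{SW} C. Sun and E. Wahl\'en, On the spectral stability of periodic capillary-gravity waves, arXiv:2509.17534.

\bibitem{WW} H. Wang and Q. Wang, Acoustic binding and modulational instability in two-layer compressible Stokes waves, arXiv:2612.09385.

\bibitem{Wh} G.~B. Whitham, Non-linear dispersion of water waves, \emph{J. Fluid Mech.} 27 (1967), 399--412.

\bibitem{Za} V.~E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, \emph{J. Appl. Mech. Tech. Phys.} 9 (1968), 190--194.

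\end{thebibliography}

\end{document}
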